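\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbf R}}
\newcommand{\im}{{\rm i}}
\numberwithin{equation}{section}

\begin{document}

\title{Decay and scattering of small solutions of pure power NLS in $\R$ without weights: the sharp exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear Schr\"odinger equation (NLS) on the line with a pure power $3<p<5$. The datum is small in $H^1$, and we assume only that its linear evolution is bounded by $\epsilon(1+t)^{-1/2}$. We show that the classical sufficient conditions, $p>(3+\sqrt{17})/2$ for scattering and $p>4$ for decay at the linear rate, are both sharp up to the endpoints. Below the first exponent such a datum can generate a soliton in the focusing equation. Below the second the decay estimate fails for both signs, also in the presence of a potential. The proof uses a resonance of very high order which turns many diverging wave packets into one wave with flat phase.
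\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:NLS}
(\im\partial_t+\triangle_V)u+\lambda|u|^{p-1}u=0,\qquad t\ge0,\ x\in\R,\qquad u(0)=u_0,
\end{equation}
where $\triangle_V=\partial_x^2-V(x)$, $\lambda=\pm1$ and $3<p<5$. Every $u_0\in H^1(\R)$ gives a global solution, bounded in $H^1$. For data of small size $\epsilon$ one would like to know if the solution decays like a linear wave,
\begin{equation}\label{eq:decay}
\|u(t)\|_{L^\infty}\le C_0\,\epsilon\,(1+t)^{-\frac12},
\end{equation}
and if it scatters, in the sense that for some $u_+\in L^2$
\begin{equation}\label{eq:scat}
\lim_{t\to+\infty}\|u(t)-e^{\im t\triangle_V}u_+\|_{L^2}=0 .
\end{equation}

There are two classical approaches. The first, due to Strauss \cite{S81}, uses only the decay of the linear flow. It gives scattering for $p>p_S$, where
\[
p_S=\frac{3+\sqrt{17}}2=3.56\ldots
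\]
is the positive root of $p^2-3p-2$. See \cite{CW,K} for developments and \cite{Hy,Ma} for data in Lebesgue and Fourier--Lebesgue type spaces. The second approach combines gauge invariance with a weight on the datum, and reaches all $p>3$. It was carried out by McKean and Shatah \cite{MS} for $V=0$ and by Cuccagna, Georgiev and Visciglia \cite{CGV} for generic potentials. See \cite{BFGV} for recent results with fractional weights and \cite{GPR} for the cubic equation with a potential. For $p\le3$ and $V=0$ there is no scattering \cite{B}.

It is pointed out in \cite{CGV} that linear dispersive estimates do not suffice for a proof in the whole range $p>3$. The obstruction at $p_S$ is known to be real for certain nonlinearities without gauge invariance, see Miyazaki and Sobajima \cite{MiS} and also \cite{KMM}. Here we show that it is real for \eqref{eq:NLS} as well, and we determine for which powers the weight can be dispensed with. We make the following assumption.

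\begin{itemize}
\item[(H)] Either $V=0$, or $V$ is real and Schwartz, and $\triangle_V$ has no eigenvalues and no resonance at zero.
\end{itemize}
We measure the datum by the norm
\[
\|f\|_{\mathcal D}:=\|f\|_{H^1}+\sup_{t\ge0}\,(1+t)^{\frac12}\|e^{\im t\triangle_V}f\|_{L^\infty}.
\]
So $\|u_0\|_{\mathcal D}\le\epsilon$ requires of the linear solution precisely the bound \eqref{eq:decay}. Let $Q$ be the positive even $H^1$ solution of $-Q''+Q=Q^p$. The following two theorems are our results.

\begin{theorem}\label{thm:scat}
Assume {\rm (H)}.
\begin{itemize}
\item[(i)] If $p_S<p<5$ and $\|u_0\|_{\mathcal D}$ is small enough, then \eqref{eq:scat} holds.
\item[(ii)] Let $3<p<p_S$, $V=0$ and $\lambda=1$. For every $\epsilon>0$ there are $u_0$ with $\|u_0\|_{\mathcal D}\le\epsilon$, a number $L>0$ and a Schwartz function $u_+$ such that
\[
\lim_{t\to+\infty}\big\|u(t)-e^{\im t/L^2}L^{-\frac2{p-1}}Q(\cdot/L)-e^{\im t\triangle}u_+\big\|_{L^2}=0 .
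\]
In particular $u$ does not tend to zero in $L^\infty$ and does not scatter.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:decay}
Assume {\rm (H)} and let $\lambda=\pm1$.
\begin{itemize}
\item[(i)] If $4<p<5$ and $\epsilon=\|u_0\|_{\mathcal D}$ is small enough, then \eqref{eq:decay} holds.
\item[(ii)] If $3<p<4$, for every $\epsilon>0$ there is $u_0$ with $\|u_0\|_{\mathcal D}\le\epsilon$ and
\[
\limsup_{t\to+\infty}t^{\frac12}\|u(t)\|_{L^\infty}=+\infty .
\]
\end{itemize}
\end{theorem}

Parts (i) follow from well known arguments, which we recall. The new statements are parts (ii). For $V=0$ the asymptotics of the free flow give $\|\widehat f\|_{L^\infty}\lesssim\|f\|_{\mathcal D}$. Hence the data of Theorem \ref{thm:scat}(ii) have Fourier transform small in every $L^r$, $2\le r\le\infty$, including the scale invariant one. We do not treat the endpoints $p=p_S$ and $p=4$. We also do not decide whether \eqref{eq:scat} can fail in the defocusing case.

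The mechanism is as follows. Wave packets of length $L$ and height $A$, whose rays diverge at a rate close to $1/L$, have norm about $AL^{1/2}$ in $\mathcal D$. They cross each other in a time of order $L$. Suppose that during the crossing they create resonantly a wave with flat phase. This wave has height $A^pL$ and starts to disperse only at time $L^2$. With $A=\epsilon L^{-1/2}$ and $L$ large, its height exceeds the bound \eqref{eq:decay} at time $L^2$ if $p<4$. It exceeds the height $L^{-2/(p-1)}$ of a soliton if $p<p_S$.

The creation of a zero mode by resonant plane waves was used to prove norm inflation by Carles, Dumas and Sparber \cite{CDS}, see also \cite{CK,BC}. Our difficulty is that the incoming phases must be strictly convex while the outgoing one is flat. We find $q$ convex solutions of the eikonal equation whose alternating sum vanishes to order $q$ at a point, with $q$ arbitrarily large. This harmonic is present in $|u|^{p-1}u$ because the nonlinearity is not a polynomial. For the soliton we prescribe the behavior at $t=+\infty$ and argue by compactness as in Merle \cite{Me} and Martel and Merle \cite{MM}. We arrange that, backward in time, the resonance erases the soliton.

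We write $U(t)=e^{\im t\triangle}$, $F(u)=|u|^{p-1}u$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\R)}$. The map $F$ is $C^3$ on $\mathbf C=\R^2$ and $F'$ is its real differential. Implicit constants may depend on $p$, $V$ and on the numbers $\eta$, $q$ fixed below, but not on $L$, $A$ or time. By $O_{L^2}(M)$ we mean a function with $L^2$ norm $\lesssim M$.

\section{Definition of the phases}\label{sec:phases}

Let $q=2r+1\ge7$. Define $n\in\mathbf Z^{q+1}$ by $n_0=0$ and $n_j=(-1)^{j+1}$ for $1\le j\le q$, so that $\sum n_j=1$. Let $\mathbf e_0,\dots,\mathbf e_q$ be the standard basis. For $\mu\in\mathbf Z^{q+1}$ and $k\in\R^{q+1}$ set
\[
\Omega_\mu(k)=\Big(\sum\mu_jk_j\Big)^2-\sum\mu_jk_j^2 .
\]

\begin{lemma}\label{lem:freq}
There are distinct nonzero real numbers $k_0,\dots,k_q$ and positive numbers $c_0,\dots,c_q$ such that:
\begin{itemize}
\item[(a)] $\sum n_jk_j=\sum n_jk_j^2=0$;
\item[(b)] $\sum n_jc_jk_j^l=0$ for $l=0,1,2$;
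\item[(c)] $\Omega_\mu(k)\neq0$ whenever $\sum\mu_j=1$ and $\mu\notin\{n,\mathbf e_0,\dots,\mathbf e_q\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The point $(k_1,\dots,k_q)=(-1,1,2,\sqrt2,0,-\sqrt2,0,\dots,0)$ satisfies (a). We look for $k$ in a small connected neighborhood of it in the variety (a), with $k_0$ free.

Define $w_1,w_2,w_3$ by $\sum_{j=1}^3w_jk_j^l=\delta_{l0}$ for $l=0,1,2$. Set $c_j=1-n_jw_j$ for $j=1,2,3$ and $c_j=1$ otherwise. Then (b) holds. At the base point $(c_1,c_2,c_3)=(\frac23,2,\frac43)$, so $c_j>0$ nearby.

The form $\sum n_jk_j^2$ is nondegenerate on the hyperplane $\{n\cdot k=0\}\subset\R^q$. Indeed, the orthogonal complement of the hyperplane for this form is spanned by $(1,\dots,1)$, where the form equals $1$. So (a) defines an irreducible quadric, smooth at the base point. A polynomial on the hyperplane which vanishes on our neighborhood is therefore a multiple of this form. In particular $k_j$ and $k_i-k_j$, $i\neq j$, do not vanish identically there. Since (c) consists of countably many analytic conditions, it is enough to find the $\mu$ for which $\Omega_\mu$ vanishes identically.

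The dependence on $k_0$ gives $\mu_0\in\{0,1\}$. If $\mu_0=1$, it also gives that $\mu-\mathbf e_0$ is a multiple of $n$. Its entries add up to $0$, so $\mu=\mathbf e_0$. If $\mu_0=0$, then
\[
\Omega_\mu=\alpha\sum n_jk_j^2+(n\cdot k)(\ell\cdot k)
\]
for some $\alpha\in\R$ and $\ell\in\R^q$. With $\tilde\mu_j=n_j\mu_j$, the mixed terms give $2\tilde\mu_i\tilde\mu_j=n_i\ell_i+n_j\ell_j$ for $1\le i<j\le q$. Hence $(\tilde\mu_i-\tilde\mu_{i'})(\tilde\mu_j-\tilde\mu_{j'})=0$ for any four distinct indices. It follows that all of $\tilde\mu_1,\dots,\tilde\mu_q$ but at most one are equal, that is $\mu=(1-s)n+s\mathbf e_j$. Then $\Omega_\mu=(s^2-s)k_j^2$ on the variety, so $s\in\{0,1\}$.
\end{proof}

\begin{lemma}\label{lem:phase}
There are smooth real solutions $\psi_0,\dots,\psi_q$ of $\partial_s\psi+(\partial_y\psi)^2=0$ on $[0,\infty)\times\R$ such that $\partial_y\psi_j(0,0)=k_j$, the function $\partial_y^2\psi_j(0,\cdot)$ is positive and is constant outside a compact set, and near the origin
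\begin{equation}\label{eq:match}
\sum n_j\psi_j(s,y)=O\big((|s|+|y|)^q\big).
\end{equation}
\end{lemma}

\begin{proof}
Near $y=0$ take $\psi_j(0,y)=k_jy+c_jy^2+\sum_{d=3}^{q-1}c_{j,d}y^d$, and extend this function as required. By convexity the characteristics do not cross for $s\ge0$.

Let $H_{j,d}$ be the homogeneous part of degree $d$ of the Taylor series of $\psi_j$. Then $H_{j,1}=k_jy-k_j^2s$ and $H_{j,2}=c_j(y-2k_js)^2$. By (a) and (b) these terms cancel in \eqref{eq:match}. For $d\ge3$ the equation expresses $(\partial_s+2k_j\partial_y)H_{j,d}$ in terms of the parts of lower degree. So $H_{j,d}$ equals $c_{j,d}(y-2k_js)^d$ plus a polynomial which has already been determined. Since the $k_j$ are distinct, for $d\le q-1$ the polynomials $(y-2k_js)^d$, $1\le j\le q$, span all homogeneous polynomials of degree $d$. We can thus choose the $c_{j,d}$ inductively so that $\sum n_jH_{j,d}=0$.
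\end{proof}

\section{Definition and properties of the wave packets}\label{sec:packets}

Fix $\eta\in(0,\frac1{10})$, small depending on $p$, and an odd $q\ge2/\eta$. For $L$ large and $0<A\le1$ set
\begin{gather*}
h=L^{-\eta},\qquad \delta=h^{1/q},\qquad T=L/h,\qquad R=(\log L)^2,\\
a=AT^{\frac12},\qquad \nu=A^{p-1}T,\qquad \theta=\theta(t)=1+t/T .
\end{gather*}
The number $a$ will be the size of the datum, and $\nu$ measures the nonlinear effects:
\begin{equation}\label{eq:nu}
\int_t^\infty\big(A\theta(s)^{-\frac12}\big)^{p-1}ds\lesssim\nu\,\theta(t)^{-\frac{p-3}2}.
\end{equation}

Let $\phi_j(t,x)=T\psi_j(t/T,x/T)$, $\phi_j^0=\phi_j(0,\cdot)$ and $\xi_j=\partial_x\phi_j$. Define $y_j(t,x)$ and $J_j(t,x)$ by
\[
x=y_j+2t(\phi_j^0)'(y_j),\qquad J_j=1+2t(\phi_j^0)''(y_j)\sim\theta .
\]
Then $\xi_j=(\phi_j^0)'(y_j)=k_j+O(|y_j|/T)$. The operators
\[
W_j(t)b=J_j^{-\frac12}\,b(y_j)\,e^{\im\phi_j}
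\]
are unitary on $L^2$, and $(\im\partial_t+\triangle)W_jb=e^{\im\phi_j}\partial_x^2(J_j^{-1/2}b(y_j))$. Since $\partial_x=J_j^{-1}\partial_{y_j}$, the right hand side has $L^2$ norm $\lesssim\theta^{-2}(\|b''\|_2+T^{-2}\|b\|_2)$. So for all $t,s\ge0$
\begin{equation}\label{eq:WKB}
\|U(t-s)W_j(s)b-W_j(t)b\|_2\lesssim T\|b''\|_2+T^{-1}\|b\|_2 .
\end{equation}

Let $\chi\in C_0^\infty((-2,2),[0,1])$ equal $1$ on $[-1,1]$. We call a smooth complex function $f$, depending on $L$, \emph{admissible} if it is supported in $|X|\lesssim R$ and $\|f\|_{C^l}\lesssim_l1$ for all $l$. Given such an $f$, set $t_*=R^2L$ and
\begin{align*}
b_0(y)&=A\chi\Big(\frac y{R^5L}\Big),& b_1(y)&=\delta Af\Big(\frac{y+2k_1t_*}L\Big),\\
b_2(y)&=\delta A\chi\Big(\frac{y+2k_2t_*}{hL}\Big),& b_j(y)&=\delta A\chi\Big(\frac y{R^3L}\Big)\quad(3\le j\le q).
\end{align*}
Let $\zeta_j(t)=W_j(t)b_j$ and $\zeta=\sum_{j=0}^q\zeta_j$. The large packet $\zeta_0$ will allow us to expand $F$ in a Taylor series. The packet $\zeta_1$ carries the shape of the wave to be created, and the thin packet $\zeta_2$ sweeps across it near time $t_*$.

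Fix a Fourier multiplier $P$ with symbol in $C_0^\infty(\R\setminus\{0\})$, equal to $1$ near every $k_j$, and define the free wave
\[
z(t)=U(t)P\zeta(0).
\]
We also use a shifted version of the vector field of \cite{MS}, and the associated norm:
\[
\Gamma(t)=\frac{x+2\im(t+T)\partial_x}T,\qquad \|g\|_{X(t)}=\|g\|_2+\|\Gamma(t)^3g\|_2 .
\]
Since $\Gamma(t)U(t-s)=U(t-s)\Gamma(s)$, the free flow preserves this norm.

\begin{lemma}\label{lem:z}
For $t\ge0$ we have
\[
\|z(t)\|_\infty\lesssim A\theta^{-\frac12},\qquad \|z(t)\|_{H^1}+\|z(t)\|_{X(t)}\lesssim a,\qquad \|z(t)-\zeta(t)\|_2\lesssim aL^{-\frac12}.
\]
Moreover there is $\rho_0>0$ such that $\|z(t)\|_{L^2(|x|\le\rho_0(t+T))}\lesssim_la\theta^{-l}$ for all $l$.
\end{lemma}

\begin{proof}
The phase $(x-y)^2/4t+\phi_j^0(y)$ has second derivative $\gtrsim t^{-1}+T^{-1}$ in $y$. By van der Corput's lemma
\[
\|U(t)\zeta_j(0)\|_\infty\lesssim\theta^{-\frac12}\|b_j'\|_1\lesssim A\theta^{-\frac12}.
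\]
Since $P$ is bounded on $L^\infty$, the first estimate follows. The second need only be checked at $t=0$. There it holds because $\|b_j\|_{H^3}\lesssim a$ and $|y|\lesssim R^5L\le T$ on the supports. By nonstationary phase $\|(1-P)\zeta(0)\|_2\lesssim a/L$, and $T\|b_j''\|_2\lesssim ah^{-3}/L$. So \eqref{eq:WKB} gives the third estimate.

The last estimate is trivial for $t\le T$. For $t\ge T$, $|x|\le2\rho_0t$ and $\rho_0$ small, we have $|x-2t\xi|\gtrsim t$ on the support of the symbol of $P$. Integration by parts in $\xi$ gives $|z(t,x)|\lesssim_la(R^5L/t)^l\lesssim_l a(R^5h/\theta)^l$ for all $l$, which suffices.
\end{proof}

Notice that $A\theta^{-1/2}\le a(1+t)^{-1/2}$. The main point of the paper is the description of the first Duhamel iterate
\[
I(\tau,t)=\int_t^\infty U(\tau-s)F(z(s))\,ds .
\]

\begin{proposition}\label{prop:main}
There are an admissible $f$ and a constant $c_*=c_*(p,q)>0$ with the following property. For $L$ large and all $t,\tau\ge0$,
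\begin{equation}\label{eq:I}
I(\tau,t)=\sum_{j=0}^qW_j(\tau)G_j(t)+U(\tau)B(t)+O_{L^2}(\nu aL^{-\frac12}),
\end{equation}
where:
\begin{itemize}
\item[(a)] $G_j(t)$ is supported in $|y|\lesssim R^6L$ and $\|G_j(t)\|_\infty\lesssim\nu A$;
\item[(b)] $B(t)=0$ for $t\ge R^4L$, $\|B(t)\|_\infty\lesssim\nu A$ and $\|U(t)B(t)-B(t)\|_2\lesssim\nu aL^{-1/2}$;
\item[(c)] $\im B(0)=\beta Q(\cdot/L)+O_{L^2}(\nu aL^{-1/2})$, with $\beta=c_*h^2LA^p=c_*h^3\nu A$.
\end{itemize}
\end{proposition}
The proof is given in Sect.~\ref{sec:prop}. Until then $f$ is the function of Proposition \ref{prop:main}.

\section{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

Under (H) we have, see \cite{We},
\begin{equation}\label{eq:disp}
\|e^{\im t\triangle_V}g\|_\infty\lesssim|t|^{-\frac12}\|g\|_1 .
\end{equation}
By conservation of mass,
\[
\|u(t)\|_\infty\le\epsilon(1+t)^{-\frac12}+C\epsilon^2\int_0^t(t-s)^{-\frac12}\|u(s)\|_\infty^{p-2}ds .
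\]
If $p>4$ then $(p-2)/2>1$, and (i) follows by a continuity argument. For (ii) we start with the case $V=0$.

\begin{lemma}\label{lem:infl}
Let $3<p<4$ and $V=0$. Fix $a\in(0,1]$ and $K>0$, and let $A=aT^{-1/2}$. For $L$ large, the solution with datum $z(0)$ satisfies $(1+t)^{1/2}\|u(t)\|_\infty>K$ for some $t\le L^2$.
\end{lemma}

\begin{proof}
Suppose that $\|u(t)\|_\infty\le K(1+t)^{-1/2}$ on $[0,L^2]$. Let
\[
D(t)=\im\lambda\big(I(t,0)-I(t,t)\big),\qquad v=u-z-D .
\]
By Lemma \ref{lem:z} we have $\|D(t)\|_2\lesssim\nu a\min(1,t/T)$ and
\[
\|v(t)\|_2\lesssim_K\int_0^t(1+s)^{-\frac{p-1}2}\big(\|D(s)\|_2+\|v(s)\|_2\big)ds .
\]
Gronwall's inequality gives $\|v(t)\|_2\lesssim_K\nu aT^{-(p-3)/2}$.

At $\tau=L^2$ the functions $\zeta(\tau)$ and $W_j(\tau)G_j(t)$ are supported in $|x|\gtrsim L^2$, because $k_j\ne0$. Hence Proposition \ref{prop:main} gives, on $|x|\le L$,
\[
u(L^2,x)=\lambda\beta\,(U(1)Q)(x/L)+O_{L^2}\big(C_K\nu aT^{-\frac{p-3}2}+\nu aL^{-\frac12}\big).
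\]
Here $z(L^2)$ is absorbed in the error by the last statement of Lemma \ref{lem:z}. The function $U(1)Q$ is analytic and nonzero. So the main term has norm $\sim\beta L^{1/2}\sim h^{7/2}\nu a$ in $L^2(|x|\le L)$, and for $\eta$ small it dominates the error. Therefore
\[
L\|u(L^2)\|_\infty\gtrsim L\beta=c_*a^ph^{2+\frac p2}L^{2-\frac p2}.
\]
For $p<4$ and $\eta$ small this tends to infinity with $L$, which is a contradiction.
\end{proof}

We now add up boosted and translated copies of these data. Fix $\xi_*$ such that the support of the symbol of $P$ lies in $\{\xi>1-\xi_*\}$, and let $g(x)=e^{\im\xi_*(x-x_*)}z(0,x-x_*)$. For fixed $L$, nonstationary phase gives $\|VU(s)g\|_1\le C_L(x_*+s)^{-2}$ for $s\ge0$ and $x_*\ge1$. By Duhamel's formula and \eqref{eq:disp},
\[
\lim_{x_*\to+\infty}\ \sup_{t\ge0}\,(1+t)^{\frac12}\|e^{\im t\triangle_V}g-U(t)g\|_\infty=0 .
\]
So $\|g\|_{\mathcal D}\lesssim a$ for $x_*$ large.

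Next fix $g_0\in H^1$ and let $u$ solve \eqref{eq:NLS} with datum $g_0+g$. As $x_*\to+\infty$, the functions $u(t,\cdot+x_*)$ stay bounded in $H^1$ and their data converge weakly to $e^{\im\xi_*x}z(0)$. By compactness and uniqueness in $L^\infty_tH^1_x$, they converge locally uniformly to a Galilean transform of the solution of Lemma \ref{lem:infl}.

Thus for all $g_0\in H^1$ and $K>0$ there is $g$, arbitrarily small in $\mathcal D$, such that the solution with datum $g_0+g$ satisfies $(1+t)^{1/2}\|u(t)\|_\infty>K$ at some time. This inequality is stable under small $H^1$ perturbations of the datum. We apply this successively with $K=1,2,\dots$, taking each new term small enough. The sum $u_0$ of the terms satisfies $\|u_0\|_{\mathcal D}\le\epsilon$ and $\sup_t(1+t)^{1/2}\|u(t)\|_\infty=\infty$. Since $u$ is bounded in $H^1$, this proves (ii). \qed

\section{Construction of the radiation}\label{sec:rad}

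In this section and in the proof of Theorem \ref{thm:scat}(ii) we take $3<p<p_S$, $V=0$ and $\lambda=1$. We choose $A$ so that $\beta=L^{-2/(p-1)}$. Then
\[
S(t,x)=\beta e^{\im t/L^2}Q(x/L)
\]
solves \eqref{eq:NLS}. Up to constants and to factors $L^{O(\eta)}$ we have
\[
a=L^{\frac12-\frac{p+1}{p(p-1)}},\qquad \nu=L^{-\frac1p}.
\]
The first exponent is negative exactly because $p<p_S$. Since also $3<p<p_S<\frac{11}3$, for $\eta$ small and $L\to\infty$ we have
\begin{equation}\label{eq:par}
a\to0,\quad \nu^{\frac{11}6}T^{\frac12}\to0,\quad \beta^{p-2}T\to0,\quad \frac1L\le\frac T{L^2}\le\nu^2,\quad T^{\frac32}\le L^2 .
\end{equation}
Moreover $\|S\|_\infty\lesssim\nu A$ and $\|S(0)\|_{H^1}+\|S(0)\|_{X(0)}\lesssim\nu a$.

\begin{lemma}\label{lem:X}
For $t\ge0$ we have
\begin{align}
\|F(g)\|_{X(t)}&\lesssim\|g\|_\infty^{p-1}\|g\|_{X(t)},\label{eq:moser}\\
\|g\|_\infty&\lesssim\|g_1\|_\infty+\theta^{-\frac12}\|g-g_1\|_2^{\frac56}\|g\|_{X(t)}^{\frac16}.\label{eq:int}
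\end{align}
If $0<\rho<\rho'$ are fixed, $s\ge t$, and $g$ is supported in $|x|\ge\rho'(s+T)$, then
\begin{equation}\label{eq:prop}
\|U(t-s)g\|_{L^2(|x|\le\rho(t+T))}\lesssim\theta(t)^{-3}\|g\|_{X(s)} .
\end{equation}
Multiplication by $\chi(x/(\rho(t+T)))$ is uniformly bounded on $X(t)$.
\end{lemma}

\begin{proof}
Write $g(x)=\theta^{-1/2}e^{\im x^2/(4(t+T))}\tilde g(x/\theta)$. Then $\Gamma(t)$ acts on $\tilde g$ as $2\im\partial_y$, so that $\|g\|_{X(t)}\sim\|\tilde g\|_{H^3}$. This gives the last statement, and \eqref{eq:moser} is Moser's inequality for the $C^3$ function $F$.

With smooth frequency projections write $\tilde g=P_{\le N}\tilde g_1+P_{\le N}(\tilde g-\tilde g_1)+P_{>N}\tilde g$. By Bernstein's inequality,
\[
\|\tilde g\|_\infty\lesssim\|\tilde g_1\|_\infty+N^{\frac12}\|\tilde g-\tilde g_1\|_2+N^{-\frac52}\|\tilde g\|_{H^3}.
\]
Optimizing in $N$ gives \eqref{eq:int}.

In the new variables $U(t-s)$ becomes $U(\tau)$ with $\tau=T/\theta(s)-T/\theta(t)$, so $|\tau|\le T/\theta(t)$. If $\chi_1$ is a cutoff at scale $T$ vanishing on the support of $\tilde g$, then
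\[
\chi_1U(\tau)\tilde g=-\im\int_0^\tau U(\tau-\tau')[\triangle,\chi_1]U(\tau')\tilde g\,d\tau' .
\]
The commutator is a first order operator with coefficients $O(1/T)$, supported in the support of $\chi_1$. Using this identity three times with nested cutoffs gives the bound $(|\tau|/T)^3\|\tilde g\|_{H^3}$, hence \eqref{eq:prop}.
\end{proof}

\begin{lemma}\label{lem:w}
For $L$ large there is a solution $w\in C([0,\infty),H^1)$ of the equation in \eqref{eq:NLS} such that $\|w(t)-z(t)\|_2\to0$ as $t\to+\infty$ and, for $t\ge0$,
\begin{gather}
\|w(t)\|_{H^1}+\|w(t)\|_{X(t)}\lesssim a,\qquad \|w(t)\|_\infty\lesssim A\theta^{-\frac12},\label{eq:w}\\
\|U(t)\big(w(0)+S(0)\big)\|_\infty\lesssim A\theta^{-\frac12}.\label{eq:erase}
\end{gather}
\end{lemma}

\begin{proof}
We set $w=z+d$ and solve $d=\Phi d$, where
\[
\Phi d(t)=-\im\int_t^\infty U(t-s)F(z+d)(s)\,ds .
\]
We use the $L^\infty_tL^2_x$ distance on the complete set
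\[
\big\{d:\ \|d(t)\|_{H^1}+\|d(t)\|_{X(t)}\le C_1\nu a,\quad \|d(t)\|_\infty\le A\theta^{-\frac12}\big\}.
\]
By \eqref{eq:nu}, \eqref{eq:moser} and $\nu\to0$, the map $\Phi$ reproduces the first bound for a suitable $C_1$, and its Lipschitz constant is $O(\nu)$. In particular $\Phi d(t)=-\im I(t,t)+O_{L^2}(\nu^2a)$. Since $L^{-1/2}\le\nu$, Proposition \ref{prop:main} gives
\[
\Phi d(t)=-\im\sum_jW_j(t)G_j(t)-\im B(t)+O_{L^2}(\nu^2a).
\]
The explicit terms are $O(\nu A\theta^{-1/2})$ in $L^\infty$. So by \eqref{eq:int} and \eqref{eq:par}
\[
\|\Phi d(t)\|_\infty\lesssim\nu A\theta^{-\frac12}+\theta^{-\frac12}(\nu^2a)^{\frac56}(\nu a)^{\frac16}=\big(\nu+\nu^{\frac{11}6}T^{\frac12}\big)A\theta^{-\frac12}=o(1)A\theta^{-\frac12}.
\]
Hence $\Phi$ has a fixed point, and \eqref{eq:w} holds.

Similarly $U(t)d(0)=-\im I(t,0)+O_{L^2}(\nu^2a)$. By Proposition \ref{prop:main}(c), the term $-\im U(t)B(0)$ cancels $U(t)S(0)$, and
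\[
U(t)\big(d(0)+S(0)\big)=-\im\sum_jW_j(t)G_j(0)+O_{L^2}(\nu^2a).
\]
The left hand side is $O(\nu a)$ in $X(t)$. The same use of \eqref{eq:int}, together with Lemma \ref{lem:z}, proves \eqref{eq:erase}.
\end{proof}

The next lemma says that $w$ leaves the region occupied by the soliton. Set $\sigma=\frac{p+3}2>3$ and $\omega(x)=e^{-|x|/(5L)}$, so that $|S|\lesssim\beta\omega^5$.

\begin{lemma}\label{lem:loc}
For $t\ge0$ we have
\begin{equation}\label{eq:loc}
\|\omega w\|_2\lesssim a\theta^{-\sigma},\qquad \|\omega w\|_\infty\lesssim a\theta^{-3},\qquad \Big(1+\frac t{L^2}\Big)\|\omega w\|_\infty\lesssim A\theta^{-\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_l=4^{-l}\rho_0$ and $M_l(t)=\|w(t)\|_{L^2(|x|\le\rho_l(t+T))}$. In the integral equation for $w$ we split $F(w(s))$ with the cutoff $\chi(2x/(\rho_l(s+T)))$. Lemmas \ref{lem:z} and \ref{lem:X} give
\[
M_{l+1}(t)\lesssim a\theta(t)^{-\sigma}+\int_t^\infty A^{p-1}\theta(s)^{-\frac{p-1}2}\big(M_l(s)+a\theta(t)^{-3}\big)ds .
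\]
We have $M_0\lesssim a$. By \eqref{eq:nu} each step improves the rate of decay by $\frac{p-3}2$, until it reaches $3+\frac{p-3}2=\sigma$. So $M_l\lesssim a\theta^{-\sigma}$ for some $l=l(p)$.

Applying \eqref{eq:int} with $g_1=0$ to a cutoff of $w$, we get $|w|\lesssim a\theta^{-1/2-5\sigma/6}\le a\theta^{-3}$ for $|x|\le\rho_{l+1}(t+T)$. Outside this interval $\omega\le e^{-c\theta}$ for some $c>0$. This proves the first two estimates. The third follows from the second, from \eqref{eq:w} and from $ta/L^2\le\theta AT^{3/2}/L^2\le\theta A$.
\end{proof}

\section{Proof of Theorem \ref{thm:scat}}\label{sec:scat}

For (i) we follow \cite{S81}. Let $\varrho=\frac{p-1}{2(p+1)}$. The condition $p>p_S$ means $p\varrho>1$. By interpolation and \eqref{eq:disp}, with $\epsilon=\|u_0\|_{\mathcal D}$,
\[
\|u(t)\|_{p+1}\le\epsilon(1+t)^{-\varrho}+C\int_0^t(t-s)^{-\varrho}\|u(s)\|_{p+1}^pds .
\]
So $\|u(t)\|_{p+1}\lesssim\epsilon(1+t)^{-\varrho}$ for small $\epsilon$, and $\|u\|_{p+1}^{p-1}$ is small in $L_t^{1/(1-\varrho)}$. The Strichartz estimates implied by \eqref{eq:disp} then give $u\in L_t^{2/\varrho}L_x^{p+1}$, with $F(u)$ in the dual space. This yields \eqref{eq:scat}.

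We turn to (ii). Let $\mathcal U(t,s)$ be the real linear propagator of
\[
(\im\partial_t+\triangle)v+F'(S)v=0 .
\]
We use the following result of Weinstein \cite{W}, valid for $L=1$ and $p<5$ once the phase $e^{\im t}$ is factored out. The generalized kernel of the linearized operator is spanned by $\im Q$, $Q'$, $\im xQ$ and $\frac2{p-1}Q+xQ'$. The linearized flow grows at most linearly on this space. It is uniformly bounded in $H^1$ on the symplectic orthogonal complement.

The flow preserves the symplectic form. So on the complement it is also bounded in $H^{-1}$ by duality, and in $L^2$ by interpolation. Let $\Pi(s)$ be the rescaled and rotated symplectic projection on the generalized kernel, so that $\mathcal U(t,s)\Pi(s)=\Pi(t)\mathcal U(t,s)$. The four functions above are $O(e^{-4|x|/5})$. By scaling we get, for $0\le t\le s$,
\begin{equation}\label{eq:lin}
\|\mathcal U(t,s)(1-\Pi(s))g\|_2\lesssim\|g\|_2,\qquad \|\mathcal U(t,s)\Pi(s)g\|_2\lesssim\Big(1+\frac s{L^2}\Big)\|\omega^4g\|_2 .
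\end{equation}

For $N\in\mathbf N$ let $u^N$ be the solution with $u^N(N)=w(N)+S(N)$. By conservation of mass and energy, $\|u^N(t)\|_{H^1}\lesssim a$ for all $t$. Set
\[
v=u^N-w-S,\qquad m(t)=\nu^2a\,\theta(t)^{1-\sigma}.
\]

\begin{lemma}\label{lem:v}
For $L$ large, for all $N$ and all intervals $E=[t,t']\subset[0,N]$ of length at most $1$,
\begin{equation}\label{eq:boot}
\|v\|_{L^\infty(E,L^2)}+\|v\|_{L^4(E,L^\infty)}\le C_2\,m(t),
\end{equation}
with $C_2$ independent of $L$ and $N$.
\end{lemma}

\begin{proof}
Since $v(N)=0$, by continuity we may assume \eqref{eq:boot} with $2C_2$ on the subintervals of $[t,N]$. We have
\[
v(t)=-\int_t^N\mathcal U(t,s)\,\im\,(E_1+E_2+E_3)(s)\,ds,
\]
where
\begin{align*}
E_1&=F'(S)w,\\
E_2&=F(w+S)-F(w)-F(S)-F'(S)w,\\
E_3&=F(w+S+v)-F(w+S)-F'(S)v .
\end{align*}

By \eqref{eq:loc}, $\|E_1\|_2\lesssim L^{-2}a\theta^{-\sigma}$. Since $T/L^2\le\nu^2$, we get $\int_t^N\|E_1\|_2\,ds\lesssim m(t)$. By \eqref{eq:lin} this bounds the contribution of $E_1$, except for that of $\Pi\,\im E_1$ over $s\ge\bar t:=\max(t,L^2)$. For this part, when $\bar t<N$, we use the equation for $w$ in the form
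\[
\int_{\bar t}^N\mathcal U(t,s)\Pi\,\im E_1\,ds=\mathcal U(t,\bar t)\Pi w(\bar t)-\mathcal U(t,N)\Pi w(N)+\int_{\bar t}^N\mathcal U(t,s)\Pi\,\im F(w)\,ds .
\]
For $s\ge\bar t$ we have $(1+s/L^2)\|\omega w(s)\|_2\lesssim TL^{-2}a\theta(s)^{1-\sigma}\le m(t)$. So all three terms on the right are $O_{L^2}(m(t))$, the last one by \eqref{eq:nu}.

Considering separately $|w|\le|S|$ and $|w|>|S|$, we find
\[
|E_2|\lesssim|S||w|^2(|S|+|w|)^{p-3}\lesssim\nu A^{p-2}|\omega w|^2 .
\]
By \eqref{eq:loc}, $(1+s/L^2)\|E_2\|_2\lesssim\nu A^{p-1}a\theta^{-\sigma}$. The integral of this over $s\ge t$ is $O(m(t))$.

Finally,
\[
|E_3|\lesssim\big(|S|^{p-2}(|w|+|v|)+|w|^{p-1}+|v|^{p-1}\big)|v| .
\]
Since $1+s/L^2\le\theta(s)$ and $p-1\le4$, \eqref{eq:lin} and \eqref{eq:loc} give $\|\mathcal U(t,s)\im E_3\|_2\lesssim K(s)\|v(s)\|_2$, where
\[
K=A^{p-1}\theta^{-\frac{p-1}2}+\beta^{p-2}\big(a\theta^{-2}+\theta\|v\|_\infty\big)+\theta\|v\|_\infty^{p-1}.
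\]
We sum over unit intervals, using the bootstrap assumption and $\sigma>3$. By \eqref{eq:par},
\[
\int_t^NK\,ds\lesssim_{C_2}\nu+\beta^{p-2}aT+(\nu^2T^{\frac12})^{p-1}\nu=o(1)\qquad\text{as }L\to\infty .
\]
Altogether $\|v(t)\|_2\le(C+o(1))m(t)$, with $C$ independent of $C_2$. The same estimates bound $F'(S)v+E_1+E_2+E_3$ in $L^1(E,L^2)$ by $(C+o(1))m(t)$. The free Strichartz estimate then gives a bound of the same form for $\|v\|_{L^4(E,L^\infty)}$. We conclude by choosing first $C_2$ and then $L$ large.
\end{proof}

It remains to estimate the free evolution of $v(0)$. We have
\[
U(t)v(0)=-\im\int_0^NU(t-s)E_4(s)\,ds,\qquad E_4=F(u^N)-F(w)-F(S),
\]
and
\[
|E_4|\lesssim|S||w|(|S|+|w|)^{p-2}+(|S|+|w|+|v|)^{p-1}|v| .
\]
We use $\|S/\omega\|_2\lesssim\nu a$, \eqref{eq:loc}, \eqref{eq:boot} and the identity $A^{p-2}a^2=\nu A$. They give
\[
\|E_4(s)\|_1\lesssim\nu^2A\,\theta(s)^{-2}\big(1+\|v(s)\|_\infty/A\big)^{p-2}.
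\]
By \eqref{eq:par} we have $\nu^2T^{1/2}\le1$, so $m\le A$. Hence the last factor is bounded in $L^{4/(p-2)}$ on unit intervals, and $4/(p-2)>2$. By the dispersive estimate and H\"older's inequality on these intervals,
\[
\|U(t)v(0)\|_\infty\lesssim\nu^2A\int_0^\infty(1+|t-s|)^{-\frac12}\theta(s)^{-2}ds\lesssim\nu^2T^{\frac12}A\theta(t)^{-\frac12}\le A\theta(t)^{-\frac12}.
\]
Together with \eqref{eq:erase} this shows that $\|u^N(0)\|_{\mathcal D}\lesssim a$, uniformly in $N$.

Along a subsequence, $u^N$ converges locally uniformly, and weakly in $H^1$ at each time, to a solution $u$ of \eqref{eq:NLS}. It satisfies $\|u(0)\|_{\mathcal D}\lesssim a$ and $\|u(t)-w(t)-S(t)\|_2\le C_2m(t)$. So the limit in (ii) holds with $u_+=z(0)$. Since $a\to0$ as $L\to\infty$, the proof is complete. \qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

At first $f$ is any admissible function. Write $\zeta_j=\alpha_je^{\im\phi_j}$ with $\alpha_j=J_j^{-1/2}b_j(y_j)$, and set $t_1=R^4L$, $t_2=R^6L$. We have $x=y_j+2k_jt+O(t|y_j|/T)$, the $k_j$ are distinct, and $hR^l\to0$ for every $l$. The following facts follow for $L$ large.

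\begin{itemize}
\item[(G1)] For $t\le t_1$ we have $b_0(y_0)=A$ on the supports of $\zeta_1,\dots,\zeta_q$.
\item[(G2)] For $t\ge t_1$ the supports of $\zeta_1,\dots,\zeta_q$ are pairwise disjoint. For $t\ge t_2$ they are also disjoint from that of $\zeta_0$.
\item[(G3)] Where $\zeta_1\zeta_2\neq0$ we have $|t-t_*|+|x|\lesssim RL$, and $b_j(y_j)=\delta A$ for $j\ge3$.
\end{itemize}
For $t\le t_2$ all supports lie in $|x|\lesssim R^6L$, and $\theta\sim1$.

\begin{lemma}\label{lem:harm}
For every admissible $f$, formula \eqref{eq:I} and statements (a), (b) of Proposition \ref{prop:main} hold with $B(t)=\int_t^\infty c_n(s)\,ds$. Here
\begin{equation}\label{eq:cn}
c_n=\kappa\,\alpha_0^{p-q}\,\alpha_1\overline{\alpha_2}\,\alpha_3\cdots\overline{\alpha_{q-1}}\,\alpha_q\,\Big(1+\mathcal P\big(|\alpha_1/\alpha_0|^2,\dots,|\alpha_q/\alpha_0|^2\big)\Big)
\end{equation}
where $\zeta_1\zeta_2\neq0$, and $c_n=0$ elsewhere. The constant $\kappa$ is real and nonzero, and $\mathcal P$ is a fixed polynomial with $\mathcal P(0)=0$.
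\end{lemma}

\begin{proof}
By Lemma \ref{lem:z} and \eqref{eq:nu} we may replace $F(z)$ by $F(\zeta)$ in $I$. We decompose $F(\zeta)$ into harmonics $c_\mu e^{\im\mu\cdot\phi}$ with $\sum\mu_j=1$.

For $t\le t_1$ let $Z=\sum_{j\ge1}\zeta_j/\zeta_0$, which is $O(\delta)$ by (G1). With $\gamma=\frac{p+1}2$,
\[
F(\zeta)=F(\zeta_0)(1+Z)^\gamma(1+\overline Z)^{\gamma-1}.
\]
We expand up to a fixed order $M\geq q$ with $\delta^M\le L^{-1}$. The remainder is $O(A^p/L)$ and goes into the error in \eqref{eq:I}. We obtain finitely many harmonics, whose coefficients satisfy $|\partial_{t,x}^lc_\mu|\lesssim A^p(hL)^{-l}$ for $l\le2$. The coefficient for $\mu=n$ has the form \eqref{eq:cn} with
\[
\kappa=\prod_{l=0}^r(\gamma-l)\prod_{l=1}^r(\gamma-l).
\]
This is not zero because $2<\gamma<3$.

For $t\ge t_1$ we have by (G2)
\[
F(\zeta)=F(\zeta_0)+\sum_{j=1}^q\sum_{m\in\mathbf Z}c_{j,m}\,e^{\im(\phi_0+m(\phi_j-\phi_0))},
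\]
where $c_{j,m}$ are the Fourier coefficients in $\vartheta$ of $F(\alpha_0+\alpha_je^{\im\vartheta})-F(\alpha_0)$. They vanish where $\alpha_j=0$, and for $m\neq1$ also where $\alpha_0=0$. Since $F\in C^2$, Parseval's identity gives for $t\le t_2$
\begin{equation}\label{eq:pars}
\Big(\sum_m|\partial_{t,x}^lc_{j,m}|^2\Big)^{\frac12}\lesssim A^p(hL)^{-l},\qquad l\le2 .
\end{equation}
For $t\ge t_2$ we simply have $F(\zeta)=\sum_jF(\zeta_j)$. The harmonics are of three kinds.

\emph{Harmonics with phase $\phi_j$.} Their sum at time $s$ is $W_j(s)g_j(s)$, where $g_j(s)$ is supported in $|y|\lesssim R^6L$ and
\[
|\partial_y^lg_j(s)|\lesssim A^p\theta(s)^{-\frac{p-1}2}(hL)^{-l},\qquad l\le2 .
\]
Set $G_j(t)=\int_t^\infty g_j(s)ds$. Then (a) holds by \eqref{eq:nu}. By \eqref{eq:WKB} the contribution to $I$ is $W_j(\tau)G_j(t)+O_{L^2}(\nu ah^{-3}/L)$.

\emph{The harmonic $\mu=n$.} By (G3), \eqref{eq:match} and $\eta q\ge2$, on the support of $c_n$ we have
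\[
|n\cdot\phi|\lesssim T(R^2h)^q\lesssim L^{-\frac12}.
\]
Moreover, for $|\tau'|\le t_1$,
\[
\|(U(\tau')-1)c_n(s)\|_2\le t_1\|\partial_x^2c_n(s)\|_2\lesssim A^pT^{\frac12}L^{-\frac12}.
\]
So the contribution to $I$ is $U(\tau)B(t)+O_{L^2}(\nu aL^{-1/2})$, and (b) holds.

\emph{The other harmonics.} These occur only for $s\le t_2$. For a harmonic $ce^{\im\Psi}$ with $\Psi=\mu\cdot\phi$, the eikonal equation gives $\Omega:=\Psi_t+\Psi_x^2=\Omega_\mu(\xi_0,\dots,\xi_q)$. With $g=-c/\Omega$,
\begin{equation}\label{eq:nonres}
ce^{\im\Psi}=(\im\partial_t+\triangle)(ge^{\im\Psi})-\big(\im g_t+2\im\Psi_xg_x+\im\Psi_{xx}g+g_{xx}\big)e^{\im\Psi}.
\end{equation}
On the supports $\xi_j=k_j+o(1)$, and the derivatives of $\xi_j$ are $O(1/T)$. For $s\le t_1$ we have $|\Omega|\gtrsim1$ by Lemma \ref{lem:freq}(c). For $s\ge t_1$ we have $\Omega=m(m-1)(\xi_j-\xi_0)^2\sim m^2$, since $m\ne0,1$, while $|\Psi_x|\lesssim|m|$. We sum in $m$ by \eqref{eq:pars} and the Cauchy--Schwarz inequality. In both ranges of time, the sum of the functions $|g|$ is $O(A^p)$ and the sum of the last terms in \eqref{eq:nonres} is $O(A^p/(hL))$. We integrate \eqref{eq:nonres} separately over the two ranges. The first term on the right produces only boundary terms. The total contribution to $I$ has $L^2$ norm
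\[
\lesssim A^p(R^6L)^{\frac12}\Big(1+\frac{t_2}{hL}\Big)\lesssim\nu aL^{-\frac12}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shape}
There is an admissible $f$ for which statement (c) of Proposition \ref{prop:main} holds.
\end{lemma}

\begin{proof}
In $B(0)(LX)=\int_0^\infty c_n(s,LX)\,ds$ we replace $s$ by the variable $\varsigma=(y_2+2k_2t_*)/(hL)$. By (G3) we need only consider $|X|\lesssim R$ and $|\varsigma|\le2$. From $LX=y_2+2s(\phi_2^0)'(y_2)$ we get
\[
\frac{s-t_*}L=\frac X{2k_2}+O(hR^4),\qquad Y:=\frac{y_1+2k_1t_*}L=k_*X+O(hR^4),
\]
where $k_*=1-k_1/k_2\ne0$. Since $\partial_sy_2=-2\xi_2/J_2$, we also have
\[
\Big|\frac{\partial s}{\partial\varsigma}\Big|=\frac{hL}{2|k_2|}\big(1+O(hR^4)\big),\qquad J_j=1+O(hR^4).
\]
All these error terms obey the same bound after any number of derivatives in $(X,\varsigma)$. Recall that $\delta^q=h$. Inserting these expressions in \eqref{eq:cn} we obtain $B(0)(LX)=\kappa'h^2LA^p\,\mathcal Bf(X)$, with $\kappa'=\frac\kappa{2|k_2|}\int\chi$ and
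\[
\mathcal Bf(X)=\Big(\int\chi\Big)^{-1}\int\chi(\varsigma)f(Y)\big(1+\mathcal R(X,\varsigma,|f(Y)|^2)\big)d\varsigma .
\]
Here $\mathcal R$ is a polynomial in its last argument, with coefficients $O(\delta)$ in every $C^l$. Therefore $\mathcal B$ maps admissible functions to admissible functions, and for admissible $f,g$ and every $l$
\begin{equation}\label{eq:B}
\|\mathcal Bf-\mathcal Bg-(f-g)(k_*\,\cdot)\|_{C^l}\lesssim_l\delta\|f-g\|_{C^{l+1}} .
\end{equation}

Let $Q_R=-\im\,{\rm sign}(\kappa)\,Q\,\chi(\cdot/R)$. Define $f_0=0$ and
\[
f_{m+1}(k_*X)=f_m(k_*X)+Q_R(X)-\mathcal Bf_m(X).
\]
By induction and \eqref{eq:B}, each $f_m$ is admissible and $\|Q_R-\mathcal Bf_m\|_{C^l}\lesssim_{l,m}\delta^m$. We take $f=f_M$, with $\delta^M\le L^{-1}$ as above, and $c_*=|\kappa'|$. Since $Q$ decays exponentially and $R=(\log L)^2$,
\[
\|\im B(0)-\beta Q(\cdot/L)\|_2\lesssim\beta L^{-1}(RL)^{\frac12}\lesssim\nu aL^{-\frac12}.\qedhere
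\]
\end{proof}

Lemmas \ref{lem:harm} and \ref{lem:shape} together prove Proposition \ref{prop:main}.

\begin{thebibliography}{99}

\bibitem{B} Barab, J.E. Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation. {\em J. Math. Phys.} {\bf 25} (1984), 3270--3273.

\bibitem{BFGV} Bellazzini, J.; Forcella, L.; Georgiev, V.; Visciglia, N. Pseudoconformal characterizations of scattering in weighted Sobolev spaces for non-scaling-invariant mass-subcritical NLS, arXiv:2611.14390.

\bibitem{BC} Bhimani, D.G.; Carles, R. Norm inflation for nonlinear Schr\"odinger equations in Fourier--Lebesgue and modulation spaces of negative regularity, arXiv:2005.01465.

\bibitem{CDS} Carles, R.; Dumas, E.; Sparber, C. Geometric optics and instability for NLS and Davey--Stewartson models, arXiv:1006.4701.

\bibitem{CK} Carles, R.; Kappeler, T. Norm-inflation for periodic NLS equations in negative Sobolev spaces, arXiv:1507.04218.

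\bibitem{CW} Cazenave, T.; Weissler, F.B. Rapidly decaying solutions of the nonlinear Schr\"odinger equation. {\em Comm. Math. Phys.} {\bf 147} (1992), 75--100.

\bibitem{CGV} Cuccagna, S.; Georgiev, V.; Visciglia, N. Decay and scattering of small solutions of pure power NLS in $\R$ with $p>3$ and with a potential. {\em Comm. Pure Appl. Math.} {\bf 67} (2014), 957--981.

\bibitem{GPR} Germain, P.; Pusateri, F.; Rousset, F. The nonlinear Schr\"odinger equation with a potential. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35} (2018), 1477--1530.

\bibitem{Hy} Hyakuna, R. Well-posedness and decay estimates for 1D nonlinear Schr\"odinger equations with Cauchy data in $L^p$, arXiv:1811.09752.

\bibitem{K} Kato, T. An $L^{q,r}$-theory for nonlinear Schr\"odinger equations. {\em Adv. Stud. Pure Math.} {\bf 23} (1994), 223--238.

\bibitem{KMM} Kawamoto, M.; Masaki, S.; Miyazaki, H. Global well-posedness and scattering in weighted space for nonlinear Schr\"odinger equations below the Strauss exponent without gauge-invariance, arXiv:2409.08432.

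\bibitem{MM} Martel, Y.; Merle, F. Multi solitary waves for nonlinear Schr\"odinger equations. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 23} (2006), 849--864.

\bibitem{Ma} Masaki, S. Two minimization problems on non-scattering solutions to mass-subcritical nonlinear Schr\"odinger equation, arXiv:1605.09234.

\bibitem{MS} McKean, H.; Shatah, J. The nonlinear Schr\"odinger equation and the nonlinear heat equation reduction to linear form. {\em Comm. Pure Appl. Math.} {\bf 44} (1991), 1067--1080.

\bibitem{Me} Merle, F. Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity. {\em Comm. Math. Phys.} {\bf 129} (1990), 223--240.

\bibitem{MiS} Miyazaki, H.; Sobajima, M. Threshold for the existence of scattering states for nonlinear Schr\"odinger equations without gauge invariance, arXiv:2503.07983.

\bibitem{S81} Strauss, W. Nonlinear scattering theory at low energy. {\em J. Funct. Anal.} {\bf 41} (1981), 110--133.

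\bibitem{We} Weder, R. $L^p$--$L^{p'}$ estimates for the Schr\"odinger equation on the line and inverse scattering for the nonlinear Schr\"odinger equation with a potential. {\em J. Funct. Anal.} {\bf 170} (2000), 37--68.

\bibitem{W} Weinstein, M.I. Modulational stability of ground states of nonlinear Schr\"odinger equations. {\em SIAM J. Math. Anal.} {\bf 16} (1985), 472--491.

\end{thebibliography}
\end{document}
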